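\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ghilb}{G\text{-}\mathrm{Hilb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}
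\newcommand{\head}{\mathsf{h}}
\newcommand{\tail}{\mathsf{t}}

\title[Reid's recipe for every stability parameter]{Reid's recipe for every generic stability parameter,\\ and the walls of the $0$-generated chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craw, Heuberger and Tapia Amador extended Reid's recipe from the $G$-Hilbert scheme to the moduli space of $0$-generated modules of a consistent dimer model. We remove the hypothesis on the stability parameter. For every generic parameter, and hence for every projective crepant resolution of a Gorenstein affine toric threefold, we mark the toric fan with vertices of the quiver. The recipe computes the derived images of all vertex simple modules and the relations between the tautological line bundles. We then use it to give a complete and irredundant list of the walls of the $0$-generated chamber. The main tool is a subgraph of a circle attached to a vertex of the quiver and a cone of the fan.
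\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The McKay correspondence \cite{McKay80} labels the exceptional curves in the minimal resolution of a Kleinian singularity $\CC^2/G$ by the nontrivial irreducible representations of $G$. Its counterpart for a finite abelian subgroup $G\subset\SL(3,\CC)$ is \emph{Reid's recipe} \cite{Reid97,Craw05}, which writes characters of $G$ on the line segments and lattice points in the fan of $\ghilb$. The recipe has three main uses. It presents the Picard group in terms of the tautological line bundles \cite{Craw05}. It determines the images of the simple $G$-sheaves at the origin under the derived equivalence of \cite{BKR01}, see \cite{CL09,Logvinenko10,CCL17}. Finally, it makes explicit the inequalities that define the GIT chamber of $\ghilb$ \cite{CI04,Wormleighton20}. Craw--Lin--Yamagishi \cite{CLY26} recently proved that the nontrivial simple $G$-sheaves at the origin give pure sheaves on $\ghilb$ for nonabelian $G$ too.

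Consistent dimer models provide the same framework for any Gorenstein affine toric threefold $X$. Such a model has a dual quiver $Q$ and a Jacobian algebra $A$. For a generic stability parameter $\theta$, the moduli space $Y=\mathcal M_\theta$ of $\theta$-stable $A$-modules of dimension vector $(1,\dots,1)$ is a crepant resolution of $X$, and every projective crepant resolution arises in this way \cite{IU16}. The tautological line bundles $L_i$, for $i\in Q_0$, define an equivalence $\Psi$ from the derived category of $A$ to that of $Y$ \cite{IU15}. Suppose that $\theta$ is \emph{$0$-generated}, meaning that $\theta_i>0$ for every vertex other than a chosen vertex $0$. Then Bocklandt--Craw--Quintero V\'elez \cite{BCQ15} showed that the vertex simple modules $S_i$ with $i\neq0$ give pure sheaves $\Psi(S_i)$, and Craw--Heuberger--Tapia Amador \cite[Theorem~1.1]{CHT21} constructed a marking of the fan $\Sigma$ of $Y$ that generalises Reid's recipe. Both results depend on this choice of $\theta$.

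We give a recipe for all generic $\theta$. Each nonzero cone $\eta\in\Sigma$ determines a $\theta$-stable module $M_\eta$. For $i\in Q_0$, consider the arrows with head at $i$ that are nonzero on $M_\eta$. Join two of them whenever they end the two sides of a defining relation of $A$ and these sides are nonzero on $M_\eta$. The result is a subgraph $K_i(\eta)$ of a circle, which we call the \emph{link}. We say that $i$ \emph{marks} $\eta$ as
\begin{itemize}
\item a \emph{source} if $K_i(\eta)$ is empty;
\item a \emph{saddle of multiplicity $k\geq1$} if $K_i(\eta)$ has $k+1$ connected components;
\item a \emph{sink} if $K_i(\eta)$ is the whole circle.
\end{itemize}
The \emph{index} $\ind_\eta(i):=1-\chi(K_i(\eta))$ is $1$, $-k$ and $1$ in these three cases, and is zero otherwise.

\begin{theorem}[Combinatorial Reid's recipe in every chamber]\label{thm:recipe}
For every consistent dimer model and every generic $\theta$, the marking has the following properties.
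\begin{enumerate}
\item[(i)] Only interior cones are marked. Each interior lattice point carries a source, a saddle and a sink, and each interior line segment carries a source and a saddle. The sum $\sum_i\ind_\eta(i)$ is $1$ if $\eta$ is a triangle and $0$ otherwise.
\item[(ii)] Counted with signs, each vertex $i$ appears once: $\sum_\eta(-1)^{\dim\eta-1}\ind_\eta(i)=1$.
\item[(iii)] No triangle carries a saddle if and only if the chamber of $\theta$ contains the $v$-generated parameters for some $v\in Q_0$.
\item[(iv)] Let $\theta$ be $0$-generated. Then $0$ is the unique source on each interior cone. The saddles on a line segment are precisely the vertices that mark it in \cite{CHT21}. Every sink on a lattice point marks that point in \cite{CHT21}. For a McKay quiver the converse holds, so the saddles on line segments and the sinks on lattice points give Reid's original recipe.
\end{enumerate}
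\end{theorem}

For a general dimer model the rule of \cite{CHT21} can put an extra vertex on a lattice point. Example~\ref{exa:extra} shows that this happens, and that the sinks are the marks that agree with the geometry.

Write $V(\eta)$ for the orbit closure of a cone. This is a divisor $D_\rho$, a curve $C_\tau$ or a point $y_\sigma$. For $d=0,1,2$, signed restriction maps give a complex
\[
\mathcal R^d_i:=\Big[\bigoplus_\rho \widetilde H^{d-1}(K_i(\rho))\otimes\OO_{D_\rho}\to\bigoplus_\tau \widetilde H^{d-1}(K_i(\tau))\otimes\OO_{C_\tau}\to\bigoplus_\sigma \widetilde H^{d-1}(K_i(\sigma))\otimes\OO_{y_\sigma}\Big]
\]
in degrees $0,1,2$. The three complexes involve the cones that $i$ marks as a source, a saddle and a sink respectively. Let $\overline K_i(\eta)$ be the link formed in the opposite quiver.

\begin{theorem}[Geometric Reid's recipe in every chamber]\label{thm:derived}
Let $\theta$ be generic and let $i\in Q_0$.
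\begin{enumerate}
\item[(i)] The object $L_i\otimes\Psi(S_i)$ is represented by the complex \eqref{eqn:total} built from the links. This complex has an increasing filtration whose quotients are quasi-isomorphic to $\mathcal R^0_i[2]$, $\mathcal R^1_i[1]$ and $\mathcal R^2_i$, in this order.
\item[(ii)] For each $d$, the sheaf $L_i\otimes H^{-d}(\Psi(S_i))$ has a filtration with associated graded sheaf
\[
\bigoplus_{\eta\neq0}\widetilde H_{d-1}(\overline K_i(\eta))\otimes\omega_{V(\eta)}.
\]
In particular, its support is the union of the $V(\eta)$ with $\widetilde H_{d-1}(\overline K_i(\eta))\neq0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Relations and cohomology]\label{cor:pic}
For every generic $\theta$, the group $\Pic(Y)$ is generated by the $L_i$ with $i\neq0$, subject only to the independent relations
\[
\bigotimes_{i\in Q_0}L_i^{\otimes\ind_\rho(i)}\cong\OO_Y,
\]
one for each interior lattice point $\rho$. The classes $-c_2\big(\sum_i\ind_\rho(i)[L_i]\big)$ form the basis of $H^4(Y,\ZZ)$ dual to the compact divisors.
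\end{corollary}

For $0$-generated $\theta$, these results yield Conjectures~5.5 and~5.7 of \cite{CHT21} in the form given in Corollary~\ref{cor:conj}. Our main application is to another problem raised there, namely to describe the $0$-generated chamber.

Let $\cS$ be the collection of supports $I\subset Q_0$ of proper nonzero submodules of $\theta$-stable modules. The chamber of $\theta$ is cut out by the inequalities $\sum_{i\in I}\theta'_i>0$ for $I\in\cS$. For an interior line segment $\tau$, put $d_\tau(j):=\deg L_j|_{C_\tau}$. We identify a set $D$ of interior lattice points with the divisor $\sum_{\rho\in D}D_\rho$. Two vertices lie in the same \emph{$D$-class} if they have the same degree $d_\tau$ for every $\tau$ with an endpoint in $D$. Put
\[
I_\tau:=\{j\mid d_\tau(j)>0\},\qquad I_D:=\bigcup_{\rho\in D}\ \bigcup_{\tau\supset\rho}I_\tau,\qquad \ind(I):=\sum_\rho\sum_{i\in I}\ind_\rho(i)\,D_\rho .
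\]

\begin{theorem}[Walls of the $0$-generated chamber]\label{thm:walls}
Let $\theta$ be $0$-generated. The walls of the chamber of $\theta$ correspond bijectively to the members of $\cS$ that are not disjoint unions of two or more members of $\cS$. These are precisely the following sets:
\begin{enumerate}
\item[$(0)$] the sets $I_\tau$, where $d_\tau(j)\leq1$ for all $j$, and $C_\tau$ is either a $(-1,-1)$-curve or a fibre of a torus-invariant divisor that is a $\PP^1$-bundle;
\item[$(-)$] the sets $I_D$, where $D$ is any nonempty connected union of compact torus-invariant divisors;
\item[$(+)$] the $D$-classes $I\in\cS$ with $\ind(I)=D$, where $D$ is a nonempty set of interior lattice points.
\end{enumerate}
\end{theorem}

Craw--Ishii \cite{CI04} and Ishii--Ueda \cite{IU16} determined the forms that a wall can take; the point of Theorem~\ref{thm:walls} is to decide which candidates are walls. For $\ghilb$, Wormleighton \cite{Wormleighton20} identified the walls that come from curves and from characters marking divisors, and discussed which of the remaining inequalities are needed. Case $(-)$ gives a uniform answer: every connected $D$ gives a wall. General dimer models also show new behaviour, see Remark~\ref{rem:features}. In other chambers we obtain a sufficient list of inequalities (Proposition~\ref{prop:types}), but we do not claim that it is irredundant, and the criterion in case $(0)$ fails there (Example~\ref{exa:fail}).

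We borrow several ideas. For a McKay quiver, sources, saddles and sinks on a lattice point appear in the sink-source graphs of Cautis--Logvinenko \cite{CL09}. Closely related counts give the classes of perfect matching modules in \cite{CKP}. Links and indices are used as in polyhedral Morse theory \cite{Banchoff67}, and we compute one multidegree at a time as for cellular resolutions \cite{BS98}. Craw--Quintero V\'elez \cite{CQV15} gave different filtrations of the sheaves in Theorem~\ref{thm:derived}(ii).

We work over $\CC$. The quiver has \emph{vertices} and \emph{arrows}. Cones of $\Sigma$ of dimension one, two and three are called \emph{lattice points} $\rho$, \emph{line segments} $\tau$ and \emph{triangles} $\sigma$. The polygon that contains a link has \emph{corners} and \emph{sides}. Reduced (co)homology has complex coefficients, and $\widetilde H^{-1}(\emptyset)=\CC$.

\section{Background}

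\subsection{Dimer models}
We follow the conventions of \cite[Section~2]{CHT21}. Let $\Gamma$ be a consistent dimer model in the two-torus with no bivalent nodes, and let $Q$ be the dual quiver. Each arrow $a$ lies in two faces, with boundary cycles $ap_a^+$ and $ap_a^-$, and
\[
A=\CC Q/\langle p_a^+-p_a^-\mid a\in Q_1\rangle .
\]
Paths are composed from right to left. We identify a path with its class in $A$ and write $p_a:=p_a^\pm$. The boundary cycles of faces based at $i$ are all equal to one element $w_i$, and $w=\sum_iw_i$ is central. The centre of $A$ is $\CC[X]$, where $X$ is the toric threefold given by the cone over a lattice polygon $\Delta$. A \emph{perfect matching} is a set of arrows containing exactly one arrow of each face.

\subsection{Moduli of quiver representations}
The facts in this subsection are recalled in \cite[Sections~2 and~3]{CHT21}. Fix a generic $\theta$. The moduli space $Y$ is a projective toric crepant resolution of $X$, and its fan $\Sigma$ is a unimodular triangulation of $\Delta$. Write $M_y$ for the module defined by $y\in Y$, and normalise the tautological bundle $T=\bigoplus_iL_i$ by $L_0=\OO_Y$. The \emph{compact fibre} is the fibre of $Y\to X$ over the torus-fixed point. A cone is \emph{interior} if it does not lie over $\partial\Delta$, or equivalently if $V(\eta)$ lies in the compact fibre.

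Each lattice point $\rho$ determines a perfect matching $\Pi_\rho$. Let $\deg_\rho p$ be the number of arrows of a path $p$ that lie in $\Pi_\rho$. Then $p$ defines a monomial section of $L_{\head(p)}\otimes L_{\tail(p)}^{-1}$ with divisor $\dv p=\sum_\rho(\deg_\rho p)D_\rho$. We say that $p$ \emph{survives on $\eta$} if $\deg_\rho p=0$ for all $\rho\subset\eta$. The surviving arrows form a quiver $Q^\eta$ with vertex set $Q_0$. They are the arrows that are nonzero on $M_y$ for $y$ in the orbit of $\eta$, and $M_\eta$ is the module in this orbit on which they all act as $1$.

For an interior line segment $\tau$, write $\sigma_\pm$ for the adjacent triangles and $\rho_\pm$ for their lattice points outside $\tau$. If $p$ survives on $\tau$, then
\begin{equation}\label{eqn:degree}
d_\tau(\head(p))-d_\tau(\tail(p))=\deg_{\rho_+}p+\deg_{\rho_-}p .
\end{equation}

\subsection{The tautological bundle}
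We use the following results of Ishii--Ueda, see \cite{IU15} and \cite[Sections~6--8]{IU16}.

\begin{theorem}[Ishii--Ueda]\label{thm:IU}
\leavevmode
\begin{enumerate}
\item[(i)] The bundle $T$ is tilting and $A\cong\End(T)$. The functor $\Phi=\mathbf R\Gamma(T\otimes-)$ is a $\CC[X]$-linear equivalence of bounded derived categories with $\Phi(\OO_y)=M_y$. Its inverse satisfies $\Psi(Ae_j)=L_j^{-1}$. Complexes of nilpotent modules correspond to objects supported on the compact fibre.
\item[(ii)] The classes $[L_j]$ form a basis of the Grothendieck group of $Y$, whose rank is the number of triangles in $\Sigma$.
\item[(iii)] The chamber of $\theta$, that is, the set of parameters with the same stable modules, is the open cone defined by $\theta'(I):=\sum_{i\in I}\theta'_i>0$ for $I\in\cS$.
\end{enumerate}
\end{theorem}

By (i), the paths from $i$ to $j$ form the monomial basis of $H^0(L_j\otimes L_i^{-1})$. By (ii), the $L_j$ generate $\Pic(Y)$. A \emph{wall} is a facet of the closure of the chamber.

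\subsection{The recipe for $0$-generated stability}\label{sec:CHT}
Let $\theta$ be $0$-generated. A module is then stable if and only if it is generated at the vertex $0$. For an interior line segment $\tau$, the \emph{zero jigsaw piece} $J_0\subset Q_0$ is the connected component of $0$ in $Q^{\sigma_+}\cap Q^{\sigma_-}$. In \cite[Definitions~4.13 and~4.16]{CHT21}, a vertex $i$ marks $\tau$ if it is a source of the full subquiver of $Q^{\sigma_+}$ on $Q_0\setminus J_0$. It marks an interior lattice point $\rho$ if $S_i\subset M_\sigma$ for every triangle $\sigma\supset\rho$. For a McKay quiver this is Reid's recipe \cite[Theorem~1.1]{CHT21}, and in that case a vertex that marks a lattice point marks nothing else \cite[Corollary~4.6]{Craw05}.

\section{Links and vertex simple modules}

In this section $\theta$ is any generic parameter.

\subsection{The polygon of a vertex}
Going round a vertex $i$ in the torus, one meets arrows $a_1,b_1,\dots,a_m,b_m$, where $a_k$ has head $i$ and $b_k$ has tail $i$. A loop occurs once in each role. The two paths $p_{b_k}^\pm$ end with $a_k$ and $a_{k+1}$. Let $P_i$ be the $m$-gon with corners $a_k$ and sides $b_k$, where $b_k$ joins $a_k$ to $a_{k+1}$. We include the empty cell, of dimension $-1$, and label each cell by a path with head $i$:
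\[
\lambda(\emptyset)=e_i,\qquad\lambda(a_k)=a_k,\qquad\lambda(b_k)=p_{b_k},\qquad\lambda(P_i)=w_i .
\]
If $c'$ is a face of $c$, then $\lambda(c)=\lambda(c')q$ for a unique path $q$.

The algebra $A$ is $3$-Calabi--Yau, so the standard four-term complexes resolve its vertex simple modules \cite{Broomhead12}, see also \cite[Section~3]{BCQ15}. In our notation they read as follows.
\begin{enumerate}
\item[(R1)] The augmented chain complex of $P_i$, with each cell $c$ replaced by the right ideal $\lambda(c)A\subseteq e_iA$, resolves the simple right module at $i$.
\item[(R2)] The augmented cochain complex of $P_i$, with $c$ replaced by $Ae_{\tail(\lambda(c))}$ in degree $\dim c-2$ and with maps given by the paths $q$, resolves $S_i$.
\end{enumerate}

\begin{definition}
For $\eta\neq0$, the \emph{link} $K_i(\eta)\subseteq\partial P_i$ consists of the cells whose labels survive on $\eta$. The dual polygon has corners $b_k$ and sides $a_k$. The \emph{opposite link} $\overline K_i(\eta)$ consists of its corners $b_k$ that survive on $\eta$ and its sides $a_k$ such that $p_{a_k}$ survives on $\eta$.
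\end{definition}

Note that $p_b$ survives on $\eta$ if and only if $b\in\Pi_\rho$ for all $\rho\subset\eta$. Thus $i$ marks $\eta$ as a source if and only if $i$ is a source of $Q^\eta$, and it marks $\eta$ as a sink if and only if it is a sink of $Q^\rho$ for every $\rho\subset\eta$.

\begin{lemma}\label{lem:acyclic}
Let $p\neq e_i$ be a path with head $i$. The subcomplex $P_i(p)$ of cells $c$ with $p\in\lambda(c)A$ is nonempty and acyclic.
\end{lemma}
\begin{proof}
Each ideal $\lambda(c)A$ is spanned by paths, so the complex (R1) is the direct sum over all paths $p$ with head $i$ of the augmented chain complexes of the $P_i(p)$. Its homology comes from $p=e_i$ alone.
\end{proof}

\subsection{The images of the vertex simple modules}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
Put $B:=\sum_\rho D_\rho=\dv w_i$ and $W_c:=B-\dv\lambda(c)$. Since $\lambda(c)$ divides $w_i$, the divisor $W_c$ is the reduced sum of those $D_\rho$ such that $\lambda(c)$ survives on $\rho$. Apply $\Psi$ to (R2) and tensor with $L_i$. The term indexed by $c$ becomes $\OO_Y(\dv\lambda(c))$, and the maps become signed inclusions. Twisting by the principal divisor $-B$ gives
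\begin{equation}\label{eqn:ideals}
L_i\otimes\Psi(S_i)\cong\mathcal I:=\bigoplus_c\OO_Y(-W_c)\ \subset\ \widetilde C^\bullet(P_i)\otimes\OO_Y ,
\end{equation}
with $c$ in degree $\dim c-2$.

(i) The ambient complex in \eqref{eqn:ideals} is exact. Hence $\mathcal I$ is isomorphic in the derived category to $\bigoplus_c\OO_{W_c}$, with $c$ now in degree $\dim c-1$. Fix an order on the lattice points. A reduced torus-invariant divisor $W$ has normal crossings, so it has the Mayer--Vietoris resolution
\begin{equation}\label{eqn:MV}
0\to\OO_W\to\bigoplus_\rho\OO_{D_\rho}\to\bigoplus_\tau\OO_{C_\tau}\to\bigoplus_\sigma\OO_{y_\sigma}\to0,
\end{equation}
where the sums run over the cones all of whose lattice points lie in $W$. These resolutions are compatible with shrinking $W$. A cone $\eta$ occurs for $W_c$ exactly when $c\in K_i(\eta)$. Therefore $\mathcal I$ is isomorphic to the total complex of
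\begin{equation}\label{eqn:total}
\bigoplus_{\eta\neq0}\widetilde C^\bullet(K_i(\eta))\otimes\OO_{V(\eta)},
\end{equation}
with the pair $(c,\eta)$ in degree $\dim c+\dim\eta-2$. The canonical truncations of the complexes $\widetilde C^\bullet(K_i(\eta))$ give the stated filtration.

(ii) On the chart $\operatorname{Spec}\CC[t_\rho\mid\rho\subset\sigma]$, let $\eta(u)\subseteq\sigma$ be the cone spanned by the $\rho$ such that $t_\rho$ does not divide the monomial $t^u$. The monomials with $\dim\eta(u)\leq k$ span an ideal. These ideals glue to a sheaf $\mathcal F_k\subseteq\OO_Y$, and
\[
\mathcal F_k/\mathcal F_{k-1}=\bigoplus_{\dim\eta=k}\omega_{V(\eta)},
\]
because the ideal of the toric boundary of $V(\eta)$ is its canonical sheaf. Intersecting with each term of \eqref{eqn:ideals} filters $\mathcal I$ by subcomplexes.

The monomial $t^u$ lies in $\OO_Y(-W_c)$ if and only if no lattice point of $\eta(u)$ lies in $W_c$. We have $W_{P_i}=0$, $W_{b_k}=\dv b_k$, $W_{a_k}=\dv p_{a_k}$ and $W_\emptyset=B$. So the part of $\mathcal I$ of multidegree $u$ is the augmented chain complex of $\overline K_i(\eta(u))$, with the $r$-chains in degree $-r-1$. If $\eta(u)=0$, we get instead the chain complex of the whole dual polygon, which is exact. Up to this exact summand, the associated graded complex of $\mathcal I$ is $\bigoplus_{\eta\neq0}\widetilde C_\bullet(\overline K_i(\eta))\otimes\omega_{V(\eta)}$. On each chart the multigrading splits the filtration as a filtration of complexes of vector spaces. Hence taking cohomology commutes with passing to the associated graded object.
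\end{proof}

\begin{corollary}\label{cor:class}
Only interior cones are marked. In the Grothendieck group of sheaves supported on the compact fibre,
\begin{equation}\label{eqn:class}
[L_i\otimes\Psi(S_i)]=\sum_\eta(-1)^{\dim\eta-1}\ind_\eta(i)\,[\OO_{V(\eta)}].
\end{equation}
\end{corollary}
\begin{proof}
The dual of $\mathcal I$, twisted by $-B$, is the chain complex of $P_i$ with terms $\OO_Y(-\dv\lambda(c))$. The proof of Theorem~\ref{thm:derived}(ii) filters its cohomology sheaves with graded pieces $\widetilde H_r(K_i(\eta))\otimes\omega_{V(\eta)}$. These sheaves are supported on the compact fibre, so $K_i(\eta)$ is acyclic unless $\eta$ is interior. Now \eqref{eqn:class} follows from Theorem~\ref{thm:derived}(i).
\end{proof}

\subsection{Relations between tautological bundles}

\begin{proof}[Proof of Corollary~\ref{cor:pic}]
Let $\Delta$ have $g$ interior and $b$ boundary lattice points. Then $\Pic(Y)$ is free of rank $g+b-3$, and $|Q_0|=2g+b-2$ by Theorem~\ref{thm:IU}(ii) and Pick's formula. Therefore
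\[
\Lambda:=\Big\{n\in\ZZ^{Q_0}\ \Big|\ \sum n_i=0,\ \bigotimes L_i^{\otimes n_i}\cong\OO_Y\Big\}
\]
is a saturated sublattice of rank $g$. For $n\in\Lambda$, the class $\mathcal E=\sum n_i[L_i]$ has rank zero and $c_1=0$. By Riemann--Roch, for any line bundle $L$ the number $\chi((\mathcal E\otimes L)|_{V})$ is zero if $V$ is a point or a compact curve, and equals $-c_2(\mathcal E)\cdot D_\rho$ if $V=D_\rho$ is compact. Since $\chi(L_j\otimes\Psi(S_i))=\delta_{ij}$, equation \eqref{eqn:class} gives
\begin{equation}\label{eqn:n}
n_i=\chi(\mathcal E\otimes\Psi(S_i))=\sum_\rho\big(-c_2(\mathcal E)\cdot D_\rho\big)\ind_\rho(i).
\end{equation}
So $\Lambda$ lies in the integral span of the $g$ vectors $\ind_\rho$. As $\Lambda$ is saturated of rank $g$, these vectors form a basis of $\Lambda$. This is the first statement.

Taking $n=\ind_{\rho'}$ in \eqref{eqn:n} gives $-c_2(\mathcal E)\cdot D_\rho=\delta_{\rho\rho'}$. Finally, $Y$ retracts onto the compact fibre, which has dimension at most two. So evaluation on the compact divisors identifies $H^4(Y,\ZZ)$ with $\ZZ^g$.
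\end{proof}

\section{Combinatorial Reid's recipe}

\subsection{The $0$-generated stability condition}
In this subsection $\theta$ is $0$-generated. Thus, for every cone $\eta$ and every vertex $i$, some path from $0$ to $i$ survives on $\eta$. For a path $p$ with tail $0$, extend $\rho\mapsto\deg_\rho p$ to a function $\deg p$ on $\Delta$ that is affine on each triangle. Its zero set $\Delta_p$ is the union of the cones on which $p$ survives.

\begin{lemma}\label{lem:paths}
Consider the paths $p$ from $0$ to a vertex $i$.
\begin{enumerate}
\item[(i)] Exactly one of them survives on an interior cone $\eta$ if $L_i|_{V(\eta)}$ is trivial. Those that survive on an interior line segment $\tau$ correspond bijectively, by $p\mapsto(\deg_{\rho_+}p,\deg_{\rho_-}p)$, to the pairs of nonnegative integers with sum $d_\tau(i)$.
\item[(ii)] The function $\deg p$ is convex. The set $\Delta_p$ is convex, and it meets $\partial\Delta$ if it is nonempty.
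\item[(iii)] If $i\neq0$, then $K_i(\eta)$ is the union of the $P_i(p)$ over those $p$ that survive on $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $L_i$ is globally generated. So $\deg p$ is convex, and the monomial sections that do not vanish on $V(\eta)$ restrict to the monomial basis of $H^0(L_i|_{V(\eta)})$. This gives (i) and the convexity in (ii).

By \cite[Theorem~9.1.3]{CLS}, the weight zero part of $H^2(Y,\OO_Y(-\dv p))$ is $\widetilde H^1(\Delta\setminus\Delta_p)$. It vanishes because $T$ is tilting. Hence $\Delta_p$ is not a nonempty convex subset of the interior of $\Delta$.

For (iii), a factor of a surviving path survives. Conversely, if $\lambda(c)$ survives, precede it by a surviving path from $0$ to its tail.
\end{proof}

\begin{proposition}\label{prop:segments}
A vertex $i\neq0$ marks no triangle. It is a saddle on an interior line segment $\tau$ if and only if it marks $\tau$ in the sense of Section~\ref{sec:CHT}. In that case $d_\tau(i)=1$, and the components of $K_i(\tau)$ are $K_i(\sigma_+)$ and $K_i(\sigma_-)$.
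\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:acyclic} and~\ref{lem:paths}, the link $K_i(\sigma)$ is acyclic for every triangle, and $K_i(\tau)$ is acyclic if $d_\tau(i)=0$.

Suppose that $d_\tau(i)\geq2$. Choose a path $p$ from $0$ to $i$ that survives on $\tau$ and has $\deg_{\rho_\pm}p\geq1$. Let $c\in K_i(\tau)$. We have $\deg_{\rho_\pm}\lambda(c)\leq1$, so \eqref{eqn:degree} and Lemma~\ref{lem:paths}(i) give a path $q$ from $0$ to $\tail(\lambda(c))$ that survives on $\tau$ and has $\deg_{\rho_\pm}q=\deg_{\rho_\pm}p-\deg_{\rho_\pm}\lambda(c)$. Then $p=\lambda(c)q$. Hence $K_i(\tau)=P_i(p)$ is acyclic.

If $d_\tau(i)=1$, then $K_i(\tau)$ is the union of the connected sets $K_i(\sigma_\pm)$. So $i$ is a saddle on $\tau$ if and only if $d_\tau(i)=1$ and no arrow with head $i$ survives on both $\sigma_+$ and $\sigma_-$.

By \eqref{eqn:degree}, an arrow of $Q^{\sigma_+}$ preserves $d_\tau$ if it survives on $\sigma_-$, and raises $d_\tau$ by one otherwise. Every vertex is reached from $0$ in $Q^{\sigma_+}$, so $J_0=Q_0\setminus I_\tau$. Thus $i\in I_\tau$ is a source of the full subquiver of $Q^{\sigma_+}$ on $I_\tau$ if and only if $d_\tau(i)=1$ and no arrow of $Q^{\sigma_+}$ with head $i$ preserves $d_\tau$. This is the same condition.
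\end{proof}

For $i\neq0$, let $G_i$ be the graph formed by the line segments on which $i$ is a saddle, glued only at interior lattice points. Let $n(i,\rho)$ be the number of these segments that contain $\rho$. Let $Z_i$ be the union of the divisors $D_\rho$ such that $i$ is a sink on $\rho$.

\begin{proposition}\label{prop:tree}
Let $i\neq0$. Either $G_i$ is a nonempty tree and $Z_i$ is empty, or $G_i$ is empty and $Z_i$ is nonempty and connected. For every interior lattice point $\rho$, we have $\dim\widetilde H^0(K_i(\rho))=\max\{n(i,\rho)-1,0\}$.
\end{proposition}
\begin{proof}
Regard $H_\eta:=\widetilde H^0(K_i(\eta))$ as the space of locally constant functions on $K_i(\eta)$ modulo constants. For $\tau$ in $G_i$, identify $H_\tau$ with the space of $1$-chains on $\tau$: orient $\tau$, and take the value of a function on the link of the left triangle minus its value on the link of the right triangle. For interior $\rho$, let $H'_\rho$ be the space of $1$-chains on the segments of $G_i$ at $\rho$ whose boundary has coefficient zero at $\rho$. It has dimension $\max\{n(i,\rho)-1,0\}$.

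We claim that restriction embeds $H_\rho$ in $H'_\rho$. A function $f\in H_\rho$ is constant on $K_i(\sigma)$ for each triangle $\sigma\supset\rho$. Going round $\rho$, this value jumps only across segments of $G_i$, and the jumps sum to zero. So it suffices to show that each component of $K_i(\rho)$ contains some $K_i(\sigma)$. A component contains $P_i(p)$ for some path $p$ from $0$ that survives on $\rho$. By Lemma~\ref{lem:paths}(ii), $p$ survives on a segment $\tau\supset\rho$. Each component of $K_i(\tau)$ contains one of $K_i(\sigma_\pm)$, and the claim follows.

Next, $G_i$ has no cycle. A cycle would lie in the interior of $\Delta$ and enclose a triangle $\sigma$. Let $p$ be the path from $0$ to $i$ that survives on $\sigma$. The convex polygon $\Delta_p$ contains $\sigma$ and meets $\partial\Delta$, so its interior meets a segment $\tau$ of the cycle. Then $d_\tau(i)=0$, contrary to Proposition~\ref{prop:segments}.

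Let $\delta\colon\bigoplus_\rho H_\rho\to\bigoplus_\tau H_\tau$ be the differential on global sections of $\mathcal R^1_i$. The same formula defines $\delta'$ on $\bigoplus_\rho H'_\rho$. The kernel of $\delta'$ is the space of $1$-cycles of $G_i$, so it is zero. Counting dimensions, $\coker\delta'$ has dimension $\chi(G_i)=b_0(G_i)$.

We have $\mathcal R^0_i=0$, and $\mathcal R^2_i$ is the resolution \eqref{eqn:MV} of $\OO_{Z_i}$. So Theorem~\ref{thm:derived} gives an exact triangle
\begin{equation}\label{eqn:triangle}
\mathcal R^1_i[1]\longrightarrow L_i\otimes\Psi(S_i)\longrightarrow\OO_{Z_i}.
\end{equation}
The complex $\mathcal R^1_i$ has no term in degree two, and its terms have no higher cohomology. Moreover $\mathbf R\Gamma(L_i\otimes\Psi(S_i))=e_iS_i=\CC$. We obtain an exact sequence $0\to\coker\delta\to\CC\to H^0(\OO_{Z_i})\to0$. Therefore
\[
b_0(G_i)+\sum_\rho\dim(H'_\rho/H_\rho)+b_0(Z_i)=1 .
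\]
If $G_i$ is nonempty, the first term is $1$ and the others vanish. If $G_i$ is empty, then every $H'_\rho$ is zero and $b_0(Z_i)=1$.
\end{proof}

\begin{corollary}\label{cor:conj}
Let $\theta$ be $0$-generated and $i\neq0$. Then $H^{-1}(\Psi(S_i))\neq0$ if and only if $G_i$ has at least two segments. In that case the support of $\Psi(S_i)$ is the union of the compact divisors $D_\rho$ with $n(i,\rho)\geq2$. The relation in $\Pic(Y)$ attached to an interior lattice point $\rho$ is
\[
\bigotimes_{j\text{ a sink on }\rho}L_j\ \cong\bigotimes_{n(j,\rho)\geq1}L_j^{\otimes(n(j,\rho)-1)} .
\]
\end{corollary}
\begin{proof}
By \eqref{eqn:triangle}, the object $L_i\otimes\Psi(S_i)$ is either $\OO_{Z_i}$ or a complex
\[
\bigoplus_{\rho}\OO_{D_\rho}^{\oplus(n(i,\rho)-1)}\longrightarrow\bigoplus_{\tau}\OO_{C_\tau}
\]
in degrees $-1,0$, summed over the interior lattice points and the segments of the tree $G_i$. If the tree has at least two segments, each of them has an interior endpoint with $n(i,\rho)\geq2$. This gives the first two statements, and the third is Corollary~\ref{cor:pic}.
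\end{proof}

\subsection{The recipe in every chamber}

\begin{proof}[Proof of Theorem~\ref{thm:recipe}]
(i) The first statement is in Corollary~\ref{cor:class}. Let $\Gamma$ have $2r$ nodes, so that each perfect matching has $r$ arrows and $|Q_0|-|Q_1|+2r=0$. Each arrow is a corner of one polygon $P_i$ and a side of one polygon $P_j$. Hence
\[
\sum_i\ind_\eta(i)=\Big|\bigcup_{\rho\subset\eta}\Pi_\rho\Big|+\Big|\bigcap_{\rho\subset\eta}\Pi_\rho\Big|-2r .
\]
This is zero for one or two matchings. For a triangle, regard the union as a subgraph of $\Gamma$. Its univalent nodes are the ends of the edges in the intersection, so the right side is half the number of trivalent nodes. There are two of these by \cite[Proposition~3.4]{CHT21}.

If $\eta$ is interior, then $M_\eta$ is nilpotent, so the quiver $Q^\eta$ has no oriented cycle and has a source and a sink. Thus each interior cone carries a source, and each interior lattice point carries a sink. A saddle must then be present whenever the indices sum to zero.

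(ii) Take Euler characteristics in \eqref{eqn:class}.

(iii) Suppose that no triangle carries a saddle. By (i), each $Q^\sigma$ has a unique source. A source of $Q^\tau$ is a source of both $Q^{\sigma_\pm}$, so this source is the same vertex $v$ for all $\sigma$. Each $M_\sigma$, and hence each $M_y$, is then generated at $v$. By Theorem~\ref{thm:IU}(iii), the chamber of $\theta$ contains the $v$-generated parameters. The converse follows from Proposition~\ref{prop:segments} and the first statement of (iv).

(iv) Every vertex is reached from $0$ in $Q^\eta$, so $0$ is the only possible source. Line segments are covered by Proposition~\ref{prop:segments}. A sink of $Q^\rho$ is a sink of $Q^\sigma$ for all $\sigma\supset\rho$, so it marks $\rho$ in the sense of Section~\ref{sec:CHT}. Conversely, suppose that $Q$ is a McKay quiver and that $i$ marks $\rho$ in that sense. Then $i$ marks nothing else in that sense. So $G_i$ is empty, and Proposition~\ref{prop:tree} forces $Z_i=D_\rho$.
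\end{proof}

\subsection{Examples}

\begin{example}[A saddle on a triangle]
Take the dimer model of \cite[Examples~2.1 and~2.5]{CHT21}, numbered as in Figure~2 of that paper. Let $\theta_7$ be small and negative, and let $\theta_j=1$ for $j\neq0,7$. The matchings $\Pi_\rho$ are those of the $0$-generated chamber, but the segment $\rho_2\rho_9$ is replaced by $\tau=\rho_1\rho_{10}$.

The vertex $7$ is a source on $\tau$ and on the two adjacent triangles, so $\Psi(S_7)\cong L_7^{-1}\otimes\omega_{C_\tau}[1]$. The vertex $2$ is a sink on $\rho_8$, $\rho_9$ and $\rho_8\rho_9$. It is also a saddle on $\tau$ and on the triangle $\rho_1\rho_9\rho_{10}$, where its link has three corners and one side. Hence $\Psi(S_2)$ is a sheaf with support $D_{\rho_8}\cup D_{\rho_9}\cup C_\tau$, which is not equidimensional.
\end{example}

\begin{example}[Torus-fixed modules do not detect sinks]\label{exa:extra}
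Start from the McKay quiver of $\ZZ/8$ acting on $x,y,z$ with weights $5,1,2$, and cut the hexagonal tile of the vertex $6$ into three quadrilaterals $s,i,s'$. Explicitly, replace the six faces through $6$ by the white faces
\[
(0,5,s',i),\quad(1,s,7),\quad(3,4,s'),\quad(4,s,i)
\]
and the black faces
\[
(0,1,s,i),\quad(5,s',3),\quad(7,4,s),\quad(4,s',i).
\]
The new dimer model has six zig-zag paths, with the homology classes of $x^4y^4$ (twice), $y^6z^5$, $y^2z^3$, $x^2z^3$ and $x^6z^5$. At each node the zig-zag paths have distinct classes and occur in this cyclic order. So the model is properly ordered, and hence consistent \cite{IU11}.

Consider the $0$-generated modules that vanish on the perfect matching
\[
\{4\to1,\ 4\to5,\ 4\to s,\ 4\to s',\ i\to0,\ 3\to0,\ 3\to5,\ 7\to0,\ 7\to1\}.
\]
The remaining arrows among $0,1,5,s,s',i$ must be nonzero, as must $2\to3$ and $2\to7$, and they can be scaled to $1$. After rescaling at the vertex $4$, the relations give
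\begin{gather*}
(1\to2)=(s\to7)=(3\to4)=\alpha,\qquad(5\to2)=(s'\to3)=(7\to4)=\beta,\\
(0\to2)=(1\to3)=(5\to7)=(2\to4)=\gamma,\qquad(i\to4)=\alpha\beta .
\end{gather*}
These modules form a divisor $D_\rho\cong\PP^2$ with coordinates $[\alpha:\beta:\gamma]$, and $S_i$ is a submodule exactly where $\alpha\beta=0$. This locus contains all three torus-fixed points, so $i$ marks $\rho$ in the sense of \cite{CHT21}. However, $i$ is not a sink on $\rho$, and $D_\rho$ does not lie in the support $\{y\mid S_i\subset M_y\}$ of $H^0(\Psi(S_i))$. Thus \cite[Corollary~1.2(i) and Conjecture~5.7]{CHT21} must be read with sinks as the marks on lattice points.
\end{example}

\section{Walls of the chamber}

\subsection{Indecomposable inequalities}
In this subsection $\theta$ is any generic parameter. Each $I\in\cS$ is the support of a submodule of some $M_\sigma$, since an arrow that vanishes at $y$ vanishes on the orbit closure of $y$.

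Call $I\in\cS$ \emph{decomposable} if there are $I_1,\dots,I_r\in\cS$, with $r\geq2$, such that either $I$ is the disjoint union of the $I_k$, or the complement of $I$ is the disjoint union of their complements. In both cases $\theta'(I)=\sum_k\theta'(I_k)$ for every stability parameter $\theta'$. By induction on $\theta(I)$, the indecomposable members of $\cS$ cut out the chamber.

The next result is a version of the classification of walls in \cite{CI04,IU16} that does not assume that $I$ defines a wall. As in \cite{BKR01,CLY26}, we read off the support of an object from its Ext groups with points. Write $\one_I$ for the indicator vector of $I$.

\begin{proposition}\label{prop:types}
An indecomposable $I\in\cS$ has one of three types.
\begin{enumerate}
\item[$(0)$] The vector $d_\tau-\one_I$ is constant for some interior line segment $\tau$, and $\ind(I)=0$.
\item[$(+)$] The set $I$ is a $D$-class and $\ind(I)=D$.
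\item[$(-)$] The complement of $I$ is a $D$-class and $\ind(I)=-D$.
\end{enumerate}
In the last two cases, $D$ is a nonempty connected union of compact torus-invariant divisors.
\end{proposition}
\begin{proof}
Choose an exact sequence $0\to E\to M_\sigma\to N\to0$ in which $E$ has support $I$. Every nonzero map $E\to M_y$ is injective, as otherwise its kernel and image would decompose $I$. Dually, every nonzero map $M_y\to N$ is surjective. It follows that the modules $E$ and $N$ are indecomposable, and that
\[
e(y):=\dim\Hom(E,M_y),\qquad n(y):=\dim\Hom(M_y,N)
\]
are at most one. Let $U_E$ and $U_N$ be the loci where they equal one. These are closed torus-invariant subsets of the compact fibre, and both contain $y_\sigma$. The arrows that are nonzero on $E$ connect $I$ and vanish nowhere on $U_E$. So the bundles $L_j$ with $j\in I$ are isomorphic on $U_E$. Likewise, those with $j\notin I$ are isomorphic on $U_N$.

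Suppose first that $U_E\cap U_N$ is infinite. It then contains a curve $C_\tau$, and $d_\tau$ is constant on $I$ and on its complement. The two values differ because the $L_j$ generate $\Pic(Y)$. The indecomposable module $M_{\sigma_+}$ contains $E$, so some arrow of $Q^{\sigma_+}$ enters $I$ from outside. By \eqref{eqn:degree}, the value on $I$ is larger by one. The proof of Corollary~\ref{cor:pic} shows that each vector $\ind_\rho$ is orthogonal to $d_\tau$ and to the constant vectors. So $\ind(I)=0$, and $I$ has type $(0)$.

Now suppose that $U_E\cap U_N$ is finite. For $y\neq y_\sigma$ we have $\mathbf R\!\Hom(M_\sigma,M_y)=0$, so $\Ext^k(E,M_y)\cong\Ext^{k+1}(N,M_y)$. By Serre duality on $Y$, this has dimension $n(y)$ for $k=2$ and vanishes for $k\geq3$. Since $\Psi(E)$ has rank zero, its minimal free complex at $y$ is
\[
\OO^{\,n(y)}\longrightarrow\OO^{\,n(y)+e(y)}\longrightarrow\OO^{\,e(y)}
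\]
in degrees $-2,-1,0$. Thus $\Psi(E)$ has support $U_E\cup U_N$, and away from $U_E\cap U_N$ this support is locally cut out by one equation. The closures $D^+$ of $U_E\setminus U_N$ and $D^-$ of $U_N\setminus U_E$ are therefore divisors, possibly empty. They meet in a finite subset of a smooth threefold, so they are disjoint.

The support of $\Psi(E)$ is connected because $E$ is indecomposable. It is not a single point, because
\begin{equation}\label{eqn:indicator}
\one_I(j)=\chi(L_j\otimes\Psi(E))
\end{equation}
is not constant. So one of $D^\pm$ is empty and the other, say $D$, is the whole support.

The central element $w$ annihilates $E$ and vanishes to order one along each component of $D$. So at each generic point of $D$, the only nonzero cohomology sheaf of $\Psi(E)$ has length one. It lies in degree $0$ if $D=D^+$ and in degree $-1$ if $D=D^-$. Summing \eqref{eqn:class} over $i\in I$ and comparing multiplicities along divisors gives $\ind(I)=\pm D$ accordingly. The right side of \eqref{eqn:indicator} depends only on the restrictions of $L_j$ to the components of $D$, so $I$ is a union of $D$-classes. If $D=D^+\subseteq U_E$, then $I$ is a single class. If $D=D^-\subseteq U_N$, then its complement is a single class.
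\end{proof}

\subsection{Contracting curves}
Now let $\theta$ be $0$-generated, and let $\tau$ be an interior line segment with $d_\tau\leq1$. Then
\begin{equation}\label{eqn:EN}
E:=\Phi(\OO_{C_\tau}(-1))\quad\text{and}\quad N:=\Phi(\OO_{C_\tau}(-2)[1])
\end{equation}
are modules with supports $I_\tau$ and $Q_0\setminus I_\tau$. For $y\in C_\tau$ they fit in an exact sequence $0\to E\to M_y\to N\to0$.

Call $\tau$ \emph{simple} if $C_\tau$ is a curve of one of the two kinds in Theorem~\ref{thm:walls}$(0)$. In the first case $\sigma_+\cup\sigma_-$ is a parallelogram. In the second, an endpoint $\rho$ of $\tau$ is the midpoint of $\rho_+$ and $\rho_-$, and $\rho$ either lies on $\partial\Delta$ or has valency four. If this midpoint is interior, let $\tau'$ be the fourth segment at $\rho$; in all other cases put $\tau'=\tau$. The curves $C_\tau$ and $C_{\tau'}$ are numerically equivalent.

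\begin{lemma}\label{lem:contract}
If $\tau$ is simple and $d_\tau\leq1$, then there is an $\mathbb R$-divisor on $Y$ that has degree zero on $C_\tau$ and $C_{\tau'}$, and positive degree on every other compact torus-invariant curve.
\end{lemma}
\begin{proof}
Put $\Omega:=\sigma_+\cup\sigma_-$. For $j\notin I_\tau$, let $p_j$ be the path from $0$ to $j$ that survives on $\sigma_+$. It also survives on $\sigma_-$. The module $N$ is the quotient of $Ae_0$ by the span of all other paths. So if every $p_j$ survives on a triangle $\sigma$, then $M_\sigma$ surjects onto $N$, and \eqref{eqn:EN} forces $y_\sigma\in C_\tau$. Therefore $\bigcap_j\Delta_{p_j}=\Omega$.

Each $p_j$ with $j\neq0$ has the form $ap_k$ for an arrow $a$ and some $k\notin I_\tau$. Order the paths so that $p_k$ always precedes $p_j$. Intersecting the sets $\Delta_{p_j}$ one at a time gives a decreasing chain of convex polygons from $\Delta$ to $\Omega$.

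Let $F$ be a function on one of these polygons that is affine on each triangle. Call $F$ \emph{good} if it is affine across $\tau$ and strictly convex across every interior segment of the polygon other than $\tau$ and $\tau'$. A good function is affine across $\tau'$ too, so it is convex. A good function on $\Delta$ gives the required divisor $\sum_\rho F(\rho)D_\rho$. The zero function on $\Omega$ is good, so it suffices to extend a good function $F$ from one polygon $\Delta''$ of the chain to the next larger polygon $\Delta'$.

Here $\Delta''$ is the zero set in $\Delta'$ of the convex function $h=\deg p_j$, where $p_j=ap_k$. Since $\deg p_k$ vanishes on $\Delta'$, the function $h$ takes only the values $0$ and $1$ at lattice points of $\Delta'$. Being convex and nonconstant, it attains the value $1$ only on $\partial\Delta'$. Hence each triangle of $\Delta'$ outside $\Delta''$ has exactly one side on which $h$ is constant. We call this side \emph{inner} if $h=0$ on it and \emph{outer} if $h=1$.

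Group these triangles according to the affine function to which $h$ restricts. Each group forms a convex \emph{strip} whose lattice points lie on two parallel lines, so its triangles are linearly ordered. Attach to each triangle the increment of a function along its inner or outer side, taken in the direction of this order. The function is strictly convex across the segment between two consecutive triangles if and only if the increment strictly increases.

The increments of $F$ along the inner sides are already defined. Two successive inner sides of a strip meet at a lattice point $\rho^*$ where $\partial\Delta''$ is straight. The increment strictly increases there unless every interior segment of $\Delta''$ at $\rho^*$ is $\tau$ or $\tau'$. The two triangles adjacent to $\tau$, or to $\tau'$, make a straight angle only at the midpoint $\rho$. So in the exceptional case $\rho^*=\rho$, and the two triangles of the strip on these inner sides are consecutive and meet along $\tau'$. We can therefore assign real numbers to the outer sides so that the increments in each strip strictly increase, except across $\tau'$.

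Each outer side lies in $\partial\Delta'$ and belongs to one strip. The outer sides do not cover $\partial\Delta'$: the convex set $\Delta_{p_j}$ contains $\Omega$ and meets $\partial\Delta$ by Lemma~\ref{lem:paths}(ii), so it meets $\partial\Delta'$. Thus the outer sides form disjoint arcs, and we can define $F$ at the lattice points with $h=1$ so as to realise the assigned increments.

The function $h$ is affine across the segments inside $\Delta''$ or inside a strip, and strictly convex across all other interior segments of $\Delta'$. So $F+th$ is a good extension for $t\gg0$.
\end{proof}

\subsection{The $0$-generated chamber}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
No member of $\cS$ contains $0$. So $I$ is decomposable exactly when it is a disjoint union of two or more members of $\cS$. Use the $\theta'_j$ with $j\neq0$ as coordinates. The walls then correspond to the extremal rays of the cone spanned by the vectors $\one_I$ with $I\in\cS$. This cone lies in the positive orthant, and distinct sets span distinct rays. An extremal set is clearly indecomposable. We show that indecomposable sets are in the list, and that sets in the list are extremal.

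\emph{Step 1: indecomposable sets are in the list.} Apply Proposition~\ref{prop:types}. For type $(+)$ there is nothing to prove. For type $(-)$, the complement of $I$ is the $D$-class of $0$, so $I=I_D$. For type $(0)$ we have $d_\tau=\one_I$, and we must show that $\tau$ is simple. The modules \eqref{eqn:EN} have disjoint supports, so
\[
0=\Hom(E,N)=\Ext^1(\OO_{C_\tau}(-1),\OO_{C_\tau}(-2))=H^0(\mathcal N(-1)),
\]
where $\mathcal N$ is the normal bundle of $C_\tau$. Hence $\mathcal N$ is $\OO(-1)^{\oplus2}$ or $\OO\oplus\OO(-2)$. In the second case an endpoint $\rho$ of $\tau$ is the midpoint of $\rho_\pm$, and $C_\tau$ is a fibre of a ruling of $D_\rho$. If $\rho$ were interior of valency at least five, the other torus-invariant fibre would have the form $\sum_km_kC_{\tau_k}$ with at least two components. Then $\one_I=\sum_km_kd_{\tau_k}$, so $I$ would be the disjoint union of the sets $I_{\tau_k}$. These sets lie in $\cS$ by \eqref{eqn:degree}, a contradiction. So $\tau$ is simple.

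\emph{Step 2: the sets in the list lie in $\cS$.} This is clear in cases $(0)$ and $(+)$. In case $(-)$, choose a triangle $\sigma$ with $y_\sigma\in D$. Suppose that an arrow $a\colon k\to j$ of $Q^\sigma$ has $j\notin I_D$, and let $q$ be the path from $0$ to $k$ that survives on $\sigma$. The bundle $L_j$ is trivial on each component of the connected divisor $D$, and its section $aq$ is nonzero at $y_\sigma$. So $aq$ vanishes nowhere on $D$. The same then holds for $q$, so $k\notin I_D$. Thus $I_D$ supports a submodule of $M_\sigma$.

\emph{Step 3: an index computation.} Write $\ind_\rho(I)$ for the coefficient of $D_\rho$ in $\ind(I)$, and put $I_\rho:=I_{D_\rho}$. For interior $\rho$ we claim that
\begin{equation}\label{eqn:key}
I_\rho\subseteq I\subseteq Q_0\setminus\{0\}\quad\Longrightarrow\quad\ind_\rho(I)=-1 .
\end{equation}
Indeed, let $j\neq0$ lie outside $I_\rho$. Then $L_j$ is trivial on $D_\rho$, so $K_j(\rho)$ is acyclic by Lemmas~\ref{lem:acyclic} and~\ref{lem:paths}. Thus $\ind_\rho(j)=0$. The claim follows because $\ind_\rho(0)=1$ and the indices on $\rho$ sum to zero.

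\emph{Step 4: the sets in the list are extremal.} Let $I$ be in the list, and write
\begin{equation}\label{eqn:sum}
\one_I=\sum_kc_k\one_{I_k}
\end{equation}
with $c_k>0$ and each $I_k$ extremal. Then $I_k\subseteq I$ and $\ind(I)=\sum_kc_k\ind(I_k)$, and each $I_k$ has one of the types in Proposition~\ref{prop:types}. It suffices to find $k$ with $I_k\supseteq I$.

Suppose that $I=I_D$ is as in case $(-)$. For $\rho\in D$, let $\kappa_\rho$ be the set of $k$ with $\ind_\rho(I_k)=-1$. All other $k$ have $\ind_\rho(I_k)\geq0$, so \eqref{eqn:key} gives $\sum_{k\in\kappa_\rho}c_k\geq1$. Each $I_k$ with $k\in\kappa_\rho$ has type $(-)$ and contains $I_\rho$. Evaluating \eqref{eqn:sum} at any $j\in I_\rho$ now shows that
\[
\kappa_\rho=\{k\mid j\in I_k\}.
\]
If $\rho,\rho'\in D$ are joined by a segment $\tau$, we may take $j$ in the nonempty set $I_\tau\subseteq I_\rho\cap I_{\rho'}$, so $\kappa_\rho=\kappa_{\rho'}$. Since $D$ is connected, the nonempty set $\kappa_\rho$ is independent of $\rho\in D$. Any $k$ in it satisfies $I_k\supseteq\bigcup_{\rho\in D}I_\rho=I$.

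In case $(+)$ we have $\ind(I)=D$, and in case $(0)$ we have $\ind(I)=0$ by Corollary~\ref{cor:pic}. In both cases \eqref{eqn:key} shows that $I$ contains no set $I_\rho$. So no $I_k$ has type $(-)$.

In case $(+)$ it follows that some $I_k$ has type $(+)$, with divisor $D_k\subseteq D$. Then $I_k$ is a $D_k$-class that meets the $D$-class $I$, so $I_k\supseteq I$.

In case $(0)$ it follows that every $I_k$ has type $(0)$, so \eqref{eqn:sum} reads $d_\tau=\sum_kc_kd_{\tau_k}$. As the $L_j$ generate $\Pic(Y)$, the curve $C_\tau$ is numerically equivalent to $\sum_kc_kC_{\tau_k}$. Lemma~\ref{lem:contract} gives $\tau_k\in\{\tau,\tau'\}$ for all $k$, so $I_k=I$.
\end{proof}

\begin{example}\label{exa:walls}
Consider the $0$-generated chamber for \cite[Example~2.5]{CHT21}. The nonzero indices on $\rho_8$ are $1$ for the vertices $0,2,5$ and $-1$ for $3,6,8$. Those on $\rho_9$ are $1$ for $0,2$ and $-1$ for $4,9$. The chamber has dimension nine and has seventeen walls. Writing sets as strings of digits, they are:
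\[
\begin{array}{c|l}
(0)&1,\quad7,\quad35,\quad56,\quad58,\quad1234,\quad2347,\quad12379,\quad12679,\quad12789\\
(-)&123479,\quad12356789,\quad123456789\\
(+)&2,\quad5,\quad23,\quad1279
\end{array}
\]
\end{example}

\begin{remark}\label{rem:features}
Example~\ref{exa:walls} has two features that do not occur for $\ghilb$.
\begin{enumerate}
\item Every $(-1,-1)$-curve in $\ghilb$ gives a wall \cite[Theorem~9.12]{CI04}. Here all eleven interior segments define $(-1,-1)$-curves, but $\rho_1\rho_9$ gives no wall, because $L_2$ and $L_3$ have degree two on its curve.
\item For $\ghilb$, every set of type $(+)$ is a single vertex. Indeed, it supports a submodule of $M_\rho$ for $\rho\in D$, so it contains a sink $i$ on $\rho$. Then $\ind(\{i\})=D_\rho$, so $\{i\}$ is already a $D_\rho$-class by Proposition~\ref{prop:types}. Here the sets $\{2,3\}$ and $\{1,2,7,9\}$ give walls of type $(+)$.
\end{enumerate}
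\end{remark}

\subsection{Open questions}
One might hope that, in every chamber, a $(-1,-1)$-curve on which the degrees $d_\tau(j)$ take two consecutive values is flopped by crossing a wall. This is false.

\begin{example}\label{exa:fail}
For $G=(\ZZ/6)^2$, the fan of $\ghilb$ is the standard tessellation of a triangle of side six. Every compact torus-invariant curve is a $(-1,-1)$-curve with $d_\tau\leq1$, see \cite[Proposition~1.2]{Wormleighton20}. Take the centre as origin, let $u_1,\dots,u_6$ be its neighbours in cyclic order, and put $m_k=u_k+u_{k+1}$. The six segments from $u_{k+1}$ to $m_k$ define disjoint curves.

Crossing a wall that flops a curve replaces each $L_j$ by its proper transform \cite[Section~6]{CI04}, so it does not change the degrees on the other five curves. If the hope were correct, we could therefore flop all six in turn and obtain a projective resolution. Its fan would carry a strictly convex function $F$, satisfying
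\[
F(u_{k+1})+F(m_k)>F(u_k)+F(2u_{k+1}),\qquad F(2u_k)+F(2u_{k+1})>2F(m_k).
\]
Summing over $k$, the first inequalities give $\sum F(m_k)>\sum F(2u_k)$ and the second give the reverse.
\end{example}

Proposition~\ref{prop:types} reduces the problem of finding the walls of an arbitrary chamber to a finite list of candidates of three types. We do not know a combinatorial rule that selects the walls from this list in general. It would also be interesting to know whether the criterion in the first sentence of Theorem~\ref{thm:walls}, phrased for dimension vectors, holds for $\ghilb$ when $G\subset\SL(3,\CC)$ is nonabelian.

\end{document}
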